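\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Zee{\mathbb{Z}}
\def\Cee{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Pee{\mathbb{P}}
\def\scrO{\mathcal{O}}
\def\Sym{\operatorname{Sym}}
\def\Pic{\operatorname{Pic}}
\def\Hom{\operatorname{Hom}}
\def\mult{\operatorname{mult}}
\def\ord{\operatorname{ord}}
\def\hA{\widehat{A}}
\def\hT{\widehat{\Theta}}

\title{Very general abelian varieties and normal hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A normal model of a projective variety $X$ is a normal hypersurface in projective space which is birational to $X$. Chen-Lazarsfeld-Moretti have recently found surfaces with no normal model, by arguments which require a map to a variety of general type. We prove that a very general principally polarized abelian variety of sufficiently large dimension has no normal model. The main step concerns a smooth plane curve of degree $d$ mapping nontrivially to such an abelian variety, of dimension $n$: its intersection number with the theta divisor is at least $cnd^2$, where $c>0$ is an explicit absolute constant.
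\end{abstract}

\maketitle

\section*{Introduction}

Every projective variety is birational to a hypersurface. The hypersurface produced by a generic projection is usually singular along a divisor, and it is an old question whether this can be avoided. For curves it cannot, since most curves are not smooth plane curves. In higher dimensions there is much more freedom, because blowups and contractions are allowed and no restriction is placed on the singularities in codimension two.

\begin{definition}
A \textsl{normal model} of a projective variety $X$ of dimension $n$ is a normal hypersurface $Y\subseteq \Pee^{n+1}$ which is birational to $X$.
\end{definition}

The existence problem for normal models appears in \cite{Polizzi}, \cite[Problem 1.6]{AIM} and \cite[Problem 10]{CDFP}. A general plane meets a normal hypersurface in a smooth curve. Thus the problem is tied to the study of maps from smooth plane curves to $X$ (cf.\ also \cite[Question 6.6]{Voisin}). The difficulty is that the degree of these curves is unbounded. For surfaces, Chen-Lazarsfeld-Moretti \cite{CLM1}, \cite{CLM2} have shown the following:

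\begin{theorem}\label{thmCLM}
\begin{enumerate}
\item[\rm(i)] There is a curve $D$ which is not covered by any smooth plane curve. Hence a surface which dominates $D$ has no normal model.
\item[\rm(ii)] A smooth complete intersection of seven quadrics in $\Pee^9$ has no normal model.
\item[\rm(iii)] Certain abelian surfaces, including a one-dimensional family of Jacobians, do have normal models. \qed
\end{enumerate}
\end{theorem}

In (i) and (ii), a very positive canonical bundle forces a plane curve to carry a linear series of unusually small degree. Nothing of this kind is available when the canonical bundle is trivial, and the cases of abelian and $K3$ surfaces are left open in \cite[Remark 2.4]{CLM2}. Our purpose here is to solve the problem for very general principally polarized abelian varieties of large dimension.

\begin{theorem}\label{main}
Let $(A,\Theta)$ be a very general principally polarized abelian variety of dimension $n\ge 6^6$.
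\begin{enumerate}
\item[\rm(i)] $A$ is not birational to a normal hypersurface.
\item[\rm(ii)] If $A\dashrightarrow B$ is a dominant rational map with $0<\dim B<n$, then no component of a general fiber is dominated by a normal hypersurface. In particular, $A$ is not birationally fibered in smooth plane curves.
\item[\rm(iii)] No smooth divisor in $A$ is dominated by a normal hypersurface.
\end{enumerate}
\end{theorem}

All three statements are deduced from the following inequality.

\begin{theorem}\label{degree}
Let $(A,\Theta)$ be a very general principally polarized abelian variety of dimension $n\ge 2$. If $C$ is a smooth plane curve of degree $d$ and $f\colon C\to A$ is a nonconstant morphism, then
$$\deg f^*\Theta > \frac{2(n+1)}{6^6}\,d^2.$$
\end{theorem}

The proof goes as follows. Because $A$ is very general, $f$ deforms with $A$ in every direction. This forces the subspace $f^*H^1(A;\scrO_A)$ of $H^1(C;\scrO_C)$ to be annihilated by a homogeneous polynomial $a$ of degree less than $18d/n$. Sections of $\scrO_C(k)$ which are divisible by a high power of $a$ then deform to high order when $\scrO_C(k)$ is twisted by $\Pic^0A$. On the other hand, for $6k<d$ the general such twist has no sections. Comparing these two facts produces a divisor on $\Pic^0A$ with a point of very high multiplicity. By a theorem of Ein-Lazarsfeld, that multiplicity is at most $\deg f^*\Theta$. A second application of the same theorem shows that a plane section of a normal model of $A$ would satisfy $\deg f^*\Theta<2d^2$.

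We have not tried to optimize the constant $6^6$. However, the method does need $n$ to be large and $A$ to be very general, and it says nothing about abelian surfaces. Nor does it decide whether $A$ receives nonconstant maps from smooth plane curves with $\deg f^*\Theta$ above the bound of Theorem~\ref{degree}.

The paper is organized as follows. Section~\ref{section1} recalls the theorem of Ein-Lazarsfeld and works out what deformation theory says about an arbitrary curve mapping to $A$. Section~\ref{section2} specializes to plane curves: there we construct the polynomial $a$ and prove the vanishing theorem for twists of $\scrO_C(k)$. Theorem~\ref{degree} is proved in Section~\ref{section3}, and Theorem~\ref{main} in Section~\ref{section4}.

\subsection*{Notation and conventions}
We work over $\Cee$. A variety $Z$ is \textsl{dominated} by $Y$ if there is a dominant rational map $Y\dashrightarrow Z$. Numerical equivalence is denoted by $\equiv$. For $\Q$-divisors, $D\preceq D'$ means that $D'-D$ is numerically equivalent to an effective $\Q$-divisor. We write $S_k$ for the space of homogeneous polynomials of degree $k$ in three variables and set $h(k)=\dim S_k$. Thus $h(k)=\binom{k+2}{2}$ for $k\ge 0$ and $h(k)=0$ for $k<0$.

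\section{Curves on a very general abelian variety}\label{section1}

\subsection{Singularities of pluritheta divisors}

The following is due to Ein-Lazarsfeld \cite[Proposition 3.5]{EL}, and for $c=1$ to Koll\'ar. It is stated there for $D\in|c\Theta|$, and the case $D\equiv c\Theta$ follows by translating $\Theta$.

\begin{theorem}\label{ELthm}
Let $(A,\Theta)$ be a principally polarized abelian variety of dimension $n$, and let $D\equiv c\Theta$ be an effective divisor, where $c$ is a positive integer. Then the pair $(A,\frac1cD)$ is log canonical. In particular, $\mult_xD\le nc$ for every $x\in A$. \qed
\end{theorem}

\subsection{The general position hypothesis}

The words ``very general'' will be used only through the following two conditions, which are in force for the rest of the paper.

\begin{assumption}\label{assump}
$(A,\Theta)$ is a principally polarized abelian variety of dimension $n\ge 2$ such that:
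\begin{enumerate}
\item[\rm(i)] The N\'eron-Severi group of $A$ is $\Zee\cdot\Theta$.
\item[\rm(ii)] Every nonconstant morphism $f\colon C\to A$ from a smooth projective curve is the fiber over $t_0\in T$ of a $T$-morphism $\mathcal{C}\to\mathcal{A}$. Here $T$ is a smooth variety, $\mathcal{C}\to T$ is a family of smooth curves, and $\mathcal{A}\to T$ is a family of principally polarized abelian varieties whose period map is a submersion at $t_0$.
\end{enumerate}
\end{assumption}

\begin{lemma}
Assumption~\ref{assump} holds outside a countable union of proper closed subvarieties of the moduli space of principally polarized abelian varieties of dimension $n$.
\end{lemma}
\begin{proof}
For (i) this is well known. Condition (i) implies that $A$ is simple. Thus, in (ii), the Jacobian of $C$ maps onto $A$, and $C$ has genus $g\ge n\ge 2$.

Let $M_g$ and $A_n$ be the fine moduli spaces of curves and of principally polarized abelian varieties with level $3$ structure. The relative scheme of morphisms from the universal curve to the universal abelian variety over $M_g\times A_n$ is a countable union of schemes of finite type. Letting $g$ vary, stratify all of these schemes by countably many smooth varieties $T$. By generic smoothness, the set of points where $T\to A_n$ is not a submersion has image contained in a proper closed subset of $A_n$. Condition (ii) holds away from the union of these subsets.
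\end{proof}

\subsection{Products of holomorphic forms}\label{forms}

Let $f\colon C\to A$ be a nonconstant morphism from a smooth projective curve of genus $g$. Since $A$ is simple, $f^*$ is injective on $H^1(A;\Cee)$, and we view $H^1(A;\Cee)$ as a subspace of $H^1(C;\Cee)$. Let $(\hA,\hT)\cong(A,\Theta)$ be the dual abelian variety. The class of $\hT$ is an alternating form $\langle\ ,\ \rangle$ on $H_1(\hA;\Zee)=H^1(A;\Zee)$.

\begin{lemma}\label{exponent}
The pullback of the theta divisor of $\Pic^0C$ under $f^*\colon\hA\to\Pic^0C$ is numerically equivalent to $e\hT$ for a positive integer $e$. Moreover,
$$\int_Cx\wedge y=e\langle x,y\rangle\quad\text{for } x,y\in H^1(A;\Cee),\qquad\text{and}\qquad \deg f^*\Theta=ne.$$
\end{lemma}
\begin{proof}
The pullback is ample because $f^*$ has finite kernel, so the first statement follows from Assumption~\ref{assump}(i). The class of the theta divisor of $\Pic^0C$ is the intersection form on $H^1(C;\Zee)$, which gives the first formula. Finally, the class of $\Theta$ is $\sum_{i=1}^nx_i\wedge y_i$, where $x_i,y_i$ is a symplectic basis for $\langle\ ,\ \rangle$. Integrating over $C$ gives the second formula.
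\end{proof}

Set $V=H^0(A;\Omega^1_A)\subseteq H^0(C;K_C)$, and let $W\subseteq H^0(C;K_C)$ be the annihilator of $H^1(A;\scrO_A)$ under Serre duality. Then $W$ is the orthogonal complement of $V$ for the Hodge metric, so that $H^0(C;K_C)=V\oplus W$. Let
$$\pi\colon H^0(C;K_C)\to V$$
be the projection. The classes in $H^1(A;\scrO_A)\subseteq H^0(C;K_C)^\vee$ are exactly the functionals $\lambda\circ\pi$ with $\lambda\in V^\vee$.

The next result is the only place where Assumption~\ref{assump}(ii) enters. Arguments of this type are standard in the study of curves on generic abelian varieties (cf.\ \cite{BP}, \cite{Pirola}).

\begin{proposition}\label{relations}
Let $v_i\in V$ and $\eta_i\in H^0(C;K_C)$. If $\sum_iv_i\eta_i=0$ in $H^0(C;K_C^{\otimes2})$, then $\sum_iv_i\cdot\pi(\eta_i)=0$ in $\Sym^2V$.
\end{proposition}
\begin{proof}
Choose a family as in Assumption~\ref{assump}(ii). Let $\xi$ be a tangent vector to $T$ at $t_0$, with Kodaira-Spencer class $\kappa(\xi)\in H^1(C;T_C)=H^0(C;K_C^{\otimes2})^\vee$. Extend each $v\in V$ to a local section of the Hodge bundle of $\mathcal{A}\to T$. Pullback commutes with the Gauss-Manin connection $\nabla$, so that $\nabla_\xi v$ is the same whether it is computed for $\mathcal{A}$ or for $\mathcal{C}$. In particular, it lies in $H^1(A;\Cee)$.

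By Griffiths' formula for the derivative of the period map \cite[Chapter 10]{VoisinBook}, $\kappa(\xi)(v\eta)$ is a fixed nonzero multiple of $\int_C\nabla_\xi v\wedge\eta$ for all $\eta\in H^0(C;K_C)$. Now $W$ is orthogonal to $V$ for reasons of type and to $\overline{V}$ by definition. Hence, by Lemma~\ref{exponent},
$$\int_C\nabla_\xi v\wedge\eta=\int_C\nabla_\xi v\wedge\pi(\eta)=e\langle\nabla_\xi v,\pi(\eta)\rangle.$$
The hypothesis therefore gives $\sum_i\langle\nabla_\xi v_i,\pi(\eta_i)\rangle=0$. The symmetric form $(v,v')\mapsto\langle\nabla_\xi v,v'\rangle$ on $V$ is the derivative of the period map of $\mathcal{A}\to T$ in the direction $\xi$. By assumption, every symmetric form on $V$ occurs in this way. Thus $\sum_iv_i\cdot\pi(\eta_i)=0$.
\end{proof}

\section{The case of a plane curve}\label{section2}

In this section and the next, $C$ is a smooth plane curve of degree $d$ and $f\colon C\to A$ is nonconstant. Since $g\ge2$, we have $d\ge4$. Set $m=d-3$, so that $K_C=\scrO_C(m)$. Recall that $H^0(C;\scrO_C(k))=S_k$ for $k<d$. In particular, $\pi$ is a linear map $S_m\to V$.

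\subsection{A lemma on graded modules}

We need a weak form of Macaulay's growth theorem for modules (cf.\ \cite{Hulett}).

\begin{lemma}\label{growth}
Let $P=\Cee[t_1,\dots,t_r]$ with its usual grading, let $U$ be a finite-dimensional vector space, and let $\Gamma$ be a subspace of $P_j\otimes U$. Then the subspace $P_1\cdot\Gamma$ of $P_{j+1}\otimes U$ satisfies
$$\frac{\dim(P_1\cdot\Gamma)}{\dim P_{j+1}}\ge\frac{\dim\Gamma}{\dim P_j}.$$
\end{lemma}
\begin{proof}
Fix a basis of $U$ and a monomial order on the free module $P\otimes U$. Let $\mathcal{M}$ and $\mathcal{M}'$ be the sets of leading monomials of the nonzero elements of $\Gamma$ and of $P_1\cdot\Gamma$. Their cardinalities are the dimensions of these spaces, and $t_i\mathcal{M}\subseteq\mathcal{M}'$ for all $i$.

For $\mu\in\mathcal{M}$ and $1\le i\le r$, give the pair $(\mu,i)$ a weight equal to the exponent of $t_i$ in $t_i\mu$. The pairs with a given $\mu$ have total weight $j+r$. The pairs with a given product $t_i\mu$ have total weight at most $j+1$. Hence $(j+r)\#(\mathcal{M})\le(j+1)\#(\mathcal{M}')$. This is the desired inequality, because $\dim P_{j+1}/\dim P_j=(j+r)/(j+1)$.
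\end{proof}

\subsection{An annihilating polynomial of small degree}

A polynomial $a\in S_k$ \textsl{annihilates} $H^1(A;\scrO_A)$ if $a\psi=0$ in $H^1(C;\scrO_C(k))$ for every $\psi\in H^1(A;\scrO_A)$. By Serre duality and \S\ref{forms}, this is equivalent to $\pi(aS_{m-k})=0$. Let $s$ be the least degree of a nonzero polynomial with this property. Clearly $1\le s\le m+1$.

\begin{theorem}\label{annihilator}
$(n+1)(s+1)\le18(d-3)$.
\end{theorem}
\begin{proof}
For $0\le k\le m$, let $\Gamma_k$ be the image of the map
$$S_k\to\Hom(S_{m-k},V)=V\otimes S_{m-k}^\vee,\qquad x\mapsto\big(y\mapsto\pi(xy)\big),$$
and set $b(k)=\dim\Gamma_k$. By the definition of $s$, $b(k)=h(k)$ for $k\le s-1$. We estimate $\sum_kb(k)$ in both directions.

\smallskip
\noindent\textbf{The upper bound:} Let $I_k=V\cdot S_k\subseteq H^0(C;\scrO_C(m+k))$, with $I_k=0$ for $k<0$. For $0\le k\le m$, consider the map
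$$I_k\to\Hom(S_{m-k},\Sym^2V),\qquad\sum_iv_ix_i\mapsto\Big(y\mapsto\sum_iv_i\cdot\pi(x_iy)\Big).$$
It is well-defined by Proposition~\ref{relations}, applied with $\eta_i=x_iy$. Its image is $V\cdot\Gamma_k\subseteq\Sym^2V\otimes S_{m-k}^\vee$. By Lemma~\ref{growth}, with $P$ the symmetric algebra of $V$ and $j=1$, this image has dimension at least $\frac12(n+1)b(k)$.

Let $a\in S_s$ be a nonzero polynomial annihilating $H^1(A;\scrO_A)$. The above map vanishes on the subspace $aI_{k-s}$ of $I_k$. Since $s<d$, $a$ does not vanish identically on $C$, so that $\dim aI_{k-s}=\dim I_{k-s}$. Hence
$$\tfrac12(n+1)b(k)\le\dim I_k-\dim I_{k-s}.$$
For $k\le m$ we have $\dim I_k\le h^0(C;K_C^{\otimes2})=\frac32d(d-3)$. Summing over $k$ gives
\begin{equation}\label{upper}
\frac{n+1}{2}\sum_{k=0}^mb(k)\le\sum_{k=m-s+1}^m\dim I_k\le\frac32\,sd(d-3).
\end{equation}

\smallskip
\noindent\textbf{The lower bound:} For $0\le j\le m$, the number $b(m-j)$ is the rank of the pairing
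$$S_{m-j}\times(S_j\otimes V^\vee)\to\Cee,\qquad(x,y\otimes\lambda)\mapsto\lambda(\pi(xy)).$$
Let $\Lambda_j\subseteq S_j\otimes V^\vee$ be its right kernel, so that $b(m-j)=nh(j)-\dim\Lambda_j$. For $j<m$ we have $S_1\cdot\Lambda_j\subseteq\Lambda_{j+1}$. By Lemma~\ref{growth}, $b(m-j)/h(j)$ is then a nonincreasing function of $j$. Set $l=m-s+1$. Since $b(m-l)=h(s-1)$, it follows that
$$b(m-j)\ge\frac{h(s-1)}{h(l)}\,h(j)\qquad\text{for }0\le j\le l.$$
Now $\sum_{j=0}^lh(j)=\frac13(l+3)h(l)$ and $\sum_{k=0}^{s-2}h(k)=\frac13(s-1)h(s-1)$. As $(s-1)+(l+3)=d$, we obtain
\begin{equation}\label{lower}
\sum_{k=0}^mb(k)\ge\frac d3\,h(s-1)=\frac{ds(s+1)}{6}.
\end{equation}
The theorem follows from \eqref{upper} and \eqref{lower}.
\end{proof}

\subsection{A vanishing theorem}

For $\alpha\in\hA$, write $\alpha(k)$ for the line bundle $f^*\alpha\otimes\scrO_C(k)$. Smith-Vogt \cite{SV} show that, in degrees less than $d^2/9$, the locus of effective divisor classes on $C$ contains no translate of a positive-dimensional abelian variety. This gives the next result when $9k<d$. We use instead the device of lifting relations of degree less than $d$ from $C$ to the plane, as in \cite[Proposition 2.1]{CLM2} and in Ottem's argument \cite[Remark 2.2]{CLM2}.

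\begin{theorem}\label{vanishing}
If $0\le6k<d$, then $H^0(C;\alpha(k))=0$ for some $\alpha\in\hA$.
\end{theorem}
\begin{proof}
Suppose not. Choose $\alpha_0$ such that $h^0(\alpha_0(k))$ is minimal, and let $\Sigma\subseteq C$ be the zero set of a nonzero section of $\alpha_0(k)$. If $p\notin\Sigma$, then by semicontinuity
$$h^0(\gamma(k)(-p))\le h^0(\alpha_0(k))-1<h^0(\gamma(k))$$
for all $\gamma$ in a dense open subset of $\hA$. For such $\gamma$, the point $p$ is not a base point of $\gamma(k)$.

Now let $\alpha\in\hA$ be arbitrary. Choose divisors $Z_\alpha$ and $Z_{-\alpha}$ of sections of $\alpha(k)$ and $(-\alpha)(k)$, and let $\Sigma'$ be the finite set of points of $Z_\alpha+Z_{-\alpha}$ which are not in $\Sigma$. Take $\beta\in\hA$ general. For each of the four elements $\gamma=\pm\beta,\pm(\alpha+\beta)$, there is then a section of $\gamma(k)$ whose divisor $Z_\gamma$ is disjoint from $\Sigma'$. The divisors
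\begin{align*}
&Z_\alpha+Z_{-\alpha}, && Z_\alpha+Z_\beta+Z_{-\alpha-\beta},\\
&Z_{-\alpha}+Z_{-\beta}+Z_{\alpha+\beta}, && Z_\beta+Z_{-\beta}+Z_{\alpha+\beta}+Z_{-\alpha-\beta}
\end{align*}
are cut out on $C$ by polynomials $G$, $G_+$, $G_-$, $G_0$ of degrees $2k$, $3k$, $3k$, $4k$ respectively. After rescaling, $G_+G_-=GG_0$ on $C$. Since $6k<d$, this is an identity of polynomials. By unique factorization, $G=G'G''$, where $G'$ divides $G_+$ and $G''$ divides $G_-$.

For $p\in\Sigma'$, it follows that $\ord_p(G'|C)\le\mult_pZ_\alpha$ and $\ord_p(G''|C)\le\mult_pZ_{-\alpha}$. Both must be equalities, because $G'G''$ cuts out $Z_\alpha+Z_{-\alpha}$. Hence $Z_\alpha$ and the divisor of $G'|C$ differ by a divisor supported on $\Sigma$, whose coefficients are at most $2kd$ in absolute value. Since $\deg G'\le2k$ and $\Sigma$ does not depend on $\alpha$, only finitely many line bundles $f^*\alpha$ can occur. This is absurd, as $f^*\colon\hA\to\Pic^0C$ has finite kernel.
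\end{proof}

\section{The degree of a plane curve in $A$}\label{section3}

\subsection{A multiplicity estimate}

The order of vanishing of the theta function of a Jacobian along a tangent direction to the curve is determined by the orders of vanishing of sections at the corresponding point (Fay \cite{Fay}, Segal-Wilson \cite{SW}). The following is a rough analogue, in which the point is replaced by the divisor of an annihilating polynomial.

\begin{proposition}\label{multiplicity}
Let $k\ge0$, and suppose that $H^0(C;\alpha_0(k))=0$ for some $\alpha_0\in\hA$. Then
$$\deg f^*\Theta\ge\sum_{j\ge0}h(k-js).$$
\end{proposition}
\begin{proof}
By Riemann-Roch, $kd\le g-1$, and in particular $k<d$. A line bundle of degree less than $g-1$ with no sections still has none after adding a general point. Thus there is an effective divisor $Z$ such that $N=\scrO_C(k)(Z)$ has degree $g-1$ and $H^0(C;N\otimes f^*\alpha_0)=0$. The morphism
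$$\hA\to\Pic^{g-1}C,\qquad\alpha\mapsto N\otimes f^*\alpha,$$
therefore pulls back the theta divisor $W_{g-1}$ to an effective divisor $D$ on $\hA$. By Lemma~\ref{exponent}, $D\equiv e\hT$. Theorem~\ref{ELthm} then gives
\begin{equation}\label{multbound}
\mult_0D\le ne=\deg f^*\Theta.
\end{equation}

Near $0\in\hA$ there is a square matrix $\Phi$ of regular functions which computes the cohomology of the family $N\otimes f^*\alpha$, compatibly with base change, and $\det\Phi$ is a local equation for $D$ (cf.\ \cite[IV.3]{ACGH}). Let $\psi\in H^1(A;\scrO_A)$ be general, and restrict $\Phi$ to the formal arc $t\mapsto\exp(t\psi)$. Then $\det\Phi$ vanishes to order exactly $\mult_0D$ in $t$. Over $\Cee[[t]]$, the matrix $\Phi$ is equivalent to a diagonal matrix with entries $t^{e_i}$, $e_i\ge0$. Thus
$$\mult_0D=\sum_ie_i=\sum_{j\ge0}\#\{i:e_i>j\}.$$
Here $\#\{i:e_i>j\}$ is the dimension of the space of sections of $N$ which extend to sections of $N\otimes\exp(t\psi)$ over $\Cee[t]/(t^{j+1})$. By \eqref{multbound}, it suffices to show that this dimension is at least $h(k-js)$.

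Let $a\in S_s$ be a nonzero polynomial annihilating $H^1(A;\scrO_A)$. Represent $\psi\in H^1(C;\scrO_C)$ by a \v{C}ech cocycle $\psi_{\mu\nu}$ for an affine open cover $\{U_\mu\}$ of $C$. Since $a\psi=0$, we can write $\psi_{\mu\nu}=w_\mu-w_\nu$, where $w_\mu$ is a rational function such that $aw_\mu$ is a regular section of $\scrO_C(s)$ over $U_\mu$. For $x\in S_{k-js}$, set
$$\sigma_\mu=a^jx\sum_{l=0}^j\frac{t^lw_\mu^l}{l!}.$$
The coefficient of each power of $t$ is a regular section of $\scrO_C(k)\subseteq N$ over $U_\mu$. Moreover $\sigma_\mu=\exp(t\psi_{\mu\nu})\sigma_\nu$ modulo $t^{j+1}$. Hence the $\sigma_\mu$ define an extension of the section $a^jx$ of $N$. These sections form a space of dimension $h(k-js)$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{degree}}

Let $k$ be the largest integer with $6k<d$, so that $k+1\ge d/6$. By Theorem~\ref{vanishing}, Proposition~\ref{multiplicity} applies. Since $h$ is nondecreasing,
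$$\deg f^*\Theta\ge\sum_{j\ge0}h(k-js)\ge\frac1s\sum_{i=0}^kh(i)=\frac1s\binom{k+3}{3}>\frac{(k+1)^3}{6s}\ge\frac{d^3}{6^4s}.$$
By Theorem~\ref{annihilator}, $s<18d/(n+1)$. Hence
$$\deg f^*\Theta>\frac{(n+1)d^2}{18\cdot6^4}=\frac{2(n+1)}{6^6}\,d^2.\qed$$

\begin{remark}
Assumption~\ref{assump}(i) alone would not suffice for Theorem~\ref{degree}. The Jacobian of a very general plane curve $C$ of degree $d$ has Picard number one, and the Abel-Jacobi map has $\deg f^*\Theta=g<d^2/2$.
\end{remark}

\section{Applications to normal models}\label{section4}

\subsection{Two preliminary lemmas}

The first lemma plays the role of the Noether-Fano inequality in the method of Iskovskikh-Manin \cite{IM}.

\begin{lemma}\label{NF}
Let $q\colon X\to A$ be a birational morphism from a smooth projective variety, and let $M$ be an effective divisor on $X$ with $q_*M\ne0$. Then
$$q^*\Theta\preceq M+2K_X.$$
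\end{lemma}
\begin{proof}
By Assumption~\ref{assump}(i), $D=q_*M\equiv c\Theta$ for a positive integer $c$. Let the $E_i$ be the exceptional prime divisors of $q$, and let $D'\le M$ be the proper transform of $D$. Write
$$K_X=\sum_ia_iE_i,\qquad q^*D=D'+\sum_im_iE_i.$$
Since $A$ is smooth, $a_i\ge1$. By Theorem~\ref{ELthm}, $m_i/c\le a_i+1\le2a_i$. Therefore
$$q^*\Theta\equiv\frac1cD'+\sum_i\frac{m_i}{c}E_i\le M+2\sum_ia_iE_i.\qedhere$$
\end{proof}

\begin{lemma}\label{section}
Let $Y\subseteq\Pee^{r+1}$ be a normal hypersurface of degree $d$, with $r\ge1$. Let $p\colon X\to Y$ be a birational morphism from a smooth projective variety, and set $H=p^*\scrO_Y(1)$. Then a general plane section $C$ of $Y$ is a smooth plane curve of degree $d$, and $p$ is an isomorphism over a neighborhood of $C$. Viewing $C$ as a curve in $X$, we have:
\begin{enumerate}
\item[\rm(i)] $H\cdot C=d$ and $K_X\cdot C=d(d-r-2)$.
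\item[\rm(ii)] If $D\preceq D'$, then $D\cdot C\le D'\cdot C$.
\item[\rm(iii)] A given nonconstant morphism $X\to A$ is nonconstant on $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $Y$ is normal, there is a closed subset of codimension at least two in $Y$ outside of which $Y$ is smooth and $p$ is an isomorphism. A general plane misses this subset and meets the rest of $Y$ transversally. This proves the first assertion, and (i) follows because $\omega_Y=\scrO_Y(d-r-2)$. The class of $C$ is $H^{r-1}$ and $H$ is nef, which gives (ii). Finally, (iii) holds because a general plane section contains a general pair of points of $Y$.
\end{proof}

From now on we assume that $n\ge6^6$. By Theorem~\ref{degree}, every nonconstant morphism $f$ from a smooth plane curve of degree $d$ to $A$ then satisfies
\begin{equation}\label{two}
\deg f^*\Theta>2d^2.
\end{equation}

\subsection{The case of $A$ itself}

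\begin{proof}[Proof of Theorem~\ref{main}{\rm(i)}]
Suppose that $Y\subseteq\Pee^{n+1}$ is a normal model of $A$, of degree $d$. Choose a smooth projective variety $X$ with birational morphisms $p\colon X\to Y$ and $q\colon X\to A$. The pullback $M$ of a general hyperplane section of $Y$ is not exceptional for $q$. Thus $q^*\Theta\preceq H+2K_X$ by Lemma~\ref{NF}. Let $C$ be a general plane section of $Y$. By Lemma~\ref{section}, $f=q|C$ is nonconstant and
$$\deg f^*\Theta\le d+2d(d-n-2)<2d^2.$$
This contradicts \eqref{two}.
\end{proof}

\subsection{The case of fibers and divisors}

\begin{proposition}\label{domination}
Let $Z$ be a smooth projective variety and let $\varphi\colon Z\to A$ be a nonconstant morphism such that $\varphi^*\Theta\preceq2K_Z$. Then $Z$ is not dominated by a normal hypersurface.
\end{proposition}
\begin{proof}
Suppose that a normal hypersurface $Y$ of degree $d$ dominates $Z$, and let $r=\dim Z$. A general linear section of $Y$ of dimension $r$ still dominates $Z$. It is a hypersurface which is smooth in codimension one, and hence is normal. So we may assume that $\dim Y=r$.

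Choose $p\colon X\to Y$ as in Lemma~\ref{section} such that the induced map $\rho\colon X\to Z$ is a morphism. Since $\rho$ is generically finite, $\rho^*K_Z\preceq K_X$, and thus $\rho^*\varphi^*\Theta\preceq2K_X$. By Lemma~\ref{section}, the restriction $f$ of $\varphi\circ\rho$ to a general plane section is nonconstant and $\deg f^*\Theta\le2d(d-r-2)$. Again this contradicts \eqref{two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}{\rm(ii)} and {\rm(iii)}]
(ii) We may assume that $B$ is projective. Choose a birational morphism $q\colon X\to A$, with $X$ smooth and projective, such that $X\to B$ is a morphism. Let $M$ be the pullback of a general very ample divisor on $B$. Then $q_*M\ne0$, so by Lemma~\ref{NF} there is an effective $\Q$-divisor $\Delta\equiv M+2K_X-q^*\Theta$.

Let $Z$ be a component of a general fiber of $X\to B$. Then $Z$ is smooth of positive dimension, it is not contained in the support of $\Delta$, and $q|Z$ is birational onto its image. Also $M|Z\equiv0$ and $K_X|Z=K_Z$. Restricting $\Delta$ to $Z$ gives $(q|Z)^*\Theta\preceq2K_Z$, and Proposition~\ref{domination} applies.

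\smallskip
\noindent(iii) A smooth divisor $Z\subseteq A$ is numerically equivalent to $c\Theta$ with $c\ge1$, and hence is connected. By adjunction, $2K_Z-\Theta|Z\equiv(2c-1)\Theta|Z$ is ample. Thus Proposition~\ref{domination} applies in this case as well.
\end{proof}

\end{document}
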